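# A trace-free proof of Knop's semisimplicity theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Knop attached a tensor category to every finitary abelian category. For non-singular parameters he proved that it is semisimple and classified its simple objects. We give a short, self-contained proof that uses no traces, tensor products, Gram determinants or Möbius functions. They are replaced by one linear identity, which shows that a nonzero morphism from a shorter object to a longer one stays nonzero after a suitable restriction or projection of its target.

## 1. Introduction

### The theorem

Let $\mathcal A$ be an essentially small abelian category that is *finitary*: every object has only finitely many subobjects. Then every object $x$ has finite length $\ell(x)$. All Hom-sets are finite, because a morphism is determined by its graph.

Let $K$ be a field of characteristic zero. Fix a parameter $t_m\in K$ for each isomorphism class of simple objects $m$ of $\mathcal A$. Write $\langle x\rangle$ for the product of the $t_m$ over the composition factors of $x$, with multiplicity. In particular $\langle 0\rangle=1$.

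Knop's category $\mathcal T=\mathcal T(\mathcal A,K)$ is built as follows. Each $x\in\mathcal A$ gives an object $[x]$. The space $\operatorname{Hom}([x],[y])$ has as a basis the *relations*, that is, the subobjects $r\subseteq x\oplus y$. The product of $r\subseteq x\oplus y$ and $s\subseteq y\oplus z$ is

$$
sr=\langle k\rangle\,(s\circ r),\tag{1}
$$

where $k$ is the kernel and $s\circ r$ is the image of $r\times_y s\to x\oplus z$. Finally one adjoins finite direct sums and images of idempotents. (The definition in [K1, §2] uses correspondences $F\colon c\to x\oplus y$. It identifies $F$ with $\langle\ker F\rangle\operatorname{im}F$, which gives the description above.)

By construction, $\mathcal T$ is a rigid symmetric $K$-linear monoidal category with $[x]\otimes[y]=[x\oplus y]$. Its Hom-spaces are finite-dimensional, and its unit $[0]$ has endomorphism ring $K$.

For simple $m$, let $q_m$ be the order of the finite field $\operatorname{End}(m)$. The parameter $t_m$ is *singular* if either

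- $t_m\in\{1,q_m,q_m^2,\dots\}$, or
- $t_m=0$ and $m$ is part of a non-split short exact sequence.

**Theorem** (Knop [K1, Theorem 3.1]). *Suppose that no $t_m$ is singular. Then there is a $K$-linear equivalence*

$$
\mathcal T\;\simeq\;\bigoplus_x\operatorname{Rep}(\operatorname{Aut}(x),K),
$$

*where $x$ runs over the isomorphism classes of objects of $\mathcal A$ and $\operatorname{Rep}$ denotes finite-dimensional representations. Thus $\mathcal T$ is a semisimple abelian tensor category. Its simple objects correspond to isomorphism classes of pairs $(x,\pi)$, where $\pi$ is an irreducible $K$-representation of $\operatorname{Aut}(x)$.*

### Earlier proofs

Knop's proof [K1] has three parts.

1. The trace pairing is perfect. By duality this reduces to $\det(\langle u\cap v\rangle)_{u,v\subseteq x}\neq0$. The formula of Lindström [Li] and Wilf [Wi] writes this determinant as a product of Möbius sums. Stanley's theorem on modular elements [St] then factors each sum, by induction.
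2. Modulo morphisms that factor through shorter objects, only isomorphisms remain. This is shown using the core of a correspondence, a form of Goursat's lemma.
3. An induction splits off the simple objects already found. For this, [K1] refers to Deligne's proof for $\operatorname{Rep}(S_t)$ [De, Théorème 2.18].

Full details, in the greater generality of exact Mal'cev categories, are in [K2, Theorems 6.1 and 8.3], and [K3, §2] has a summary. To my knowledge this has remained the simplest proof of the full theorem.

There are separate arguments for generic parameters in related categories [CO, BÖ]. Knop's categories also fit into the theory of Harman and Snowden [HS, Sn], whose semisimplicity criterion uses traces and needs an additional hypothesis, property (P). Recent semisimplicity proofs for related families likewise rest on a non-degenerate trace [FM, FHH, GW].

### What is new

The theorem is Knop's; the contribution here is the proof. We show that part 1 can be dropped. The induction needs only a weaker statement, Lemma 2, and this has a direct proof from the composition law. The lemma shortens an object just once, so only one linear factor appears and there is no determinant or polynomial to factor. The case distinction that proves it also gives part 2.

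| Ingredient of Knop's proof | In this paper |
|---|---|
| Duals and the trace pairing | not used |
| Möbius functions and the Lindström–Wilf formula | not used |
| Stanley's factorization theorem | replaced by identity (3) |
| Cores of correspondences | replaced by a comparison of lengths |
| Deligne's induction, by reference | written out in §4, without traces |

Beyond basic facts about abelian and additive categories, the only result we quote is Maschke's theorem.

Several ideas are inherited. The shape of the induction is due to Deligne and Knop, with a precursor in Wenzl's work on Brauer algebras [We]. Lemma 1 is [K1, Lemma 3.3], reproved here. The count of complements in §3 also occurs in [K1]. The functionals $\lambda_r$ are the analogue of orbit-basis coordinates on a partition algebra, and the same change of basis underlies [Li, Wi]. Thinking in terms of lowering morphisms is standard in highest weight theory; see [SS] for diagram categories.

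## 2. Relations

Let $\mathcal T_{<n}$ be the full subcategory of direct summands of finite sums of objects $[z]$ with $\ell(z)<n$.

Swapping the two factors turns a relation $r$ into its transpose $r^\vee$. By (1), this reverses products. So transposition extends to a contravariant involution of $\mathcal T$ that fixes every $[x]$ and preserves every $\mathcal T_{<n}$.

We identify a morphism $\varphi\colon x\to y$ of $\mathcal A$ with its graph. We regard subobjects of $x$ as subobjects of $z\oplus x$. For relations $s\subseteq z\oplus x$ and $s'\subseteq z\oplus y$, formula (1) reads

$$
\varphi s=\langle s\cap\ker\varphi\rangle\;(1\oplus\varphi)(s),
\qquad
\varphi^\vee s'=(1\oplus\varphi)^{-1}(s').\tag{2}
$$

In particular, graphs compose as they do in $\mathcal A$.

Call a relation $r\subseteq z\oplus x$ *reducible* if at least one of the following holds:

- **(a)** $r\subseteq z\oplus u$ for some proper subobject $u\subsetneq x$;
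- **(b)** $r\supseteq m$ for some simple subobject $m\subseteq x$.

In these two cases we write $i\colon u\to x$ for the inclusion and $p\colon x\to x/m$ for the projection.

A relation fails both (a) and (b) exactly when $r\to x$ is an epimorphism and $r\to z$ is a monomorphism. In that case $\ell(x)\le\ell(r)\le\ell(z)$. Hence:

> $(\ast)$ If $\ell(z)<\ell(x)$, every relation $r\subseteq z\oplus x$ is reducible. If $\ell(z)=\ell(x)$, the relations that are not reducible are exactly the graphs of isomorphisms $z\to x$.

**Lemma 1.** *Let $\ell(z)=\ell(x)=n$. The isomorphisms $z\to x$ form a basis of $\operatorname{Hom}([z],[x])$ modulo the subspace of morphisms that factor through an object of $\mathcal T_{<n}$.*

*Proof.* By $(\ast)$, it suffices to show that this subspace is the span of the reducible relations. By (2), a reducible relation factors through $i\colon[u]\to[x]$ or through $p^\vee\colon[x/m]\to[x]$, so it lies in the subspace.

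Conversely, the subspace is spanned by products $sr$ of relations $r\subseteq z\oplus w$ and $s\subseteq w\oplus x$ with $\ell(w)<n$. Here $s$ is reducible by $(\ast)$, and each of (a) and (b) passes from $s$ to $s\circ r$. ∎

## 3. The lowering lemma

From now on, no parameter is singular.

**Lemma 2.** *Let $f\colon[z]\to[x]$ be nonzero, with $\ell(z)<\ell(x)$. Then $gf\ne0$ for some $g\colon[x]\to[y]$ with $\ell(y)<\ell(x)$.*

*Proof.* For any relation $r$, define a linear functional on the Hom-space containing it by

$$
\lambda_r\Big(\sum_s c_s\,s\Big)=\sum_{s\supseteq r}c_s .
$$

If $s$ is maximal among the relations occurring in $f$, then $\lambda_s(f)\neq0$. So we may choose $r\subseteq z\oplus x$ **minimal** with $\lambda_r(f)\ne0$. By $(\ast)$, $r$ is reducible.

*Case (a): $r\subseteq z\oplus u$.* A relation $s$ contains $r$ if and only if $i^\vee s=s\cap(z\oplus u)$ does. Thus $\lambda_r(i^\vee f)=\lambda_r(f)\neq0$, and we take $g=i^\vee$.

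*Case (b): $r\supseteq m$.* Let $r_1,\dots,r_\alpha$ be the complements of $m$ in $r$, that is, the subobjects with $r=m\oplus r_j$. They correspond to the splittings of

$$
0\to m\to r\to r/m\to0 .
$$

Either this sequence does not split and $\alpha=0$, or $\alpha=|\operatorname{Hom}(r/m,m)|$. The latter is a power of $q_m$, since $\operatorname{Hom}(r/m,m)$ is a vector space over $\operatorname{End}(m)$. In both cases non-singularity gives $t_m\ne\alpha$.

We claim that every $h\colon[z]\to[x]$ satisfies

$$
\lambda_{r/m}(ph)=(t_m-\alpha)\,\lambda_r(h)+\sum_{j=1}^{\alpha}\lambda_{r_j}(h).\tag{3}
$$

By linearity we may assume that $h$ is a single relation $s$. By (2), the left side equals $\langle s\cap m\rangle$ if $s+m\supseteq r$, and $0$ otherwise. By the modular law, $s+m\supseteq r$ is equivalent to $(s\cap r)+m=r$. There are three possibilities.

- If $s\cap r=r$, the left side is $t_m$ and the right side is $(t_m-\alpha)+\alpha$.
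- If $s\cap r\neq r$ but $(s\cap r)+m=r$, then $m\not\subseteq s$, so $s\cap m=0$. Hence $s\cap r$ is one of the $r_j$. It contains no other, since they all have the same length. Both sides are $1$.
- If $(s\cap r)+m\ne r$, then $s$ contains neither $r$ nor any $r_j$. Both sides are $0$.

This proves (3). By the minimality of $r$, every $\lambda_{r_j}(f)$ vanishes. Therefore

$$
\lambda_{r/m}(pf)=(t_m-\alpha)\,\lambda_r(f)\ne0,
$$

and we take $g=p$. ∎

## 4. Proof of the theorem

The category $\mathcal T$ is the union of the $\mathcal T_{<n}$, and $\mathcal T_{<0}=0$. By induction it suffices to show that if $\mathcal T_{<n}$ is semisimple abelian, then its inclusion into $\mathcal T_{<n+1}$ extends to an equivalence

$$
\mathcal T_{<n}\;\oplus\bigoplus_{\ell(x)=n}\operatorname{Rep}(\operatorname{Aut}(x),K)\;\simeq\;\mathcal T_{<n+1},\tag{4}
$$

where the sum is over isomorphism classes.

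Let $\ell(x)=n$. Split off from $[x]$ nonzero summands lying in $\mathcal T_{<n}$ for as long as possible. The process stops because $\operatorname{End}([x])$ is finite-dimensional. We obtain

$$
[x]=X\oplus X',
$$

where $X'\in\mathcal T_{<n}$ and $X$ has no nonzero summand in $\mathcal T_{<n}$.

**Step 1: there are no nonzero morphisms between $X$ and objects of $\mathcal T_{<n}$, in either direction.**

Suppose some object of $\mathcal T_{<n}$ has a nonzero morphism to $X$. By semisimplicity there is then a nonzero $f\colon S\to X$ with $S$ simple in $\mathcal T_{<n}$. By the definition of $\mathcal T_{<n}$, there is $h\colon[z]\to S$ with $\ell(z)<n$ and $fh\ne0$.

Apply Lemma 2 to $fh$, viewed as a morphism into $[x]$. It gives $g\colon X\to[y]$ with $\ell(y)<n$ and $gfh\neq0$. Now $gf\colon S\to[y]$ is a nonzero morphism with simple source in the semisimple category $\mathcal T_{<n}$, so it has a left inverse. Then $f$ has a left inverse too. This makes $S$ a summand of $X$, a contradiction.

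The transpose $X^\vee$ is also a summand of $[x]$ with no nonzero summand in $\mathcal T_{<n}$. Applying the same argument to $X^\vee$ and transposing back gives the other direction.

**Step 2: the morphisms between the new objects.**

Let $y$ also have length $n$, with decomposition $[y]=Y\oplus Y'$. By Step 1,

$$
\operatorname{Hom}([x],[y])=\operatorname{Hom}(X,Y)\oplus\operatorname{Hom}(X',Y'),
$$

and the second summand consists exactly of the morphisms that factor through $\mathcal T_{<n}$. Projection onto the first summand respects composition. So Lemma 1 gives

$$
\operatorname{End}(X)\cong K[\operatorname{Aut}(x)]\ \text{ as algebras},
\qquad
\operatorname{Hom}(X,Y)=0\ \text{ if }x\not\cong y .
$$

**Step 3: conclusion.**

Let $\operatorname{add}X$ be the category of summands of finite sums of copies of $X$. Under sums and summands, $\mathcal T_{<n+1}$ is generated by $\mathcal T_{<n}$ and the categories $\operatorname{add}X$, one for each isomorphism class of objects $x$ of length $n$. By Steps 1 and 2 there are no nonzero morphisms between any two of these subcategories. Hence $\mathcal T_{<n+1}$ is their direct sum.

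Since idempotents split in $\mathcal T$, the functor $\operatorname{Hom}(X,-)$ identifies $\operatorname{add}X$ with the finitely generated projective modules over $\operatorname{End}(X)\cong K[\operatorname{Aut}(x)]$. The group $\operatorname{Aut}(x)$ is finite and $K$ has characteristic zero. By Maschke's theorem, this module category is $\operatorname{Rep}(\operatorname{Aut}(x),K)$ and is semisimple. This proves (4), and with it the theorem. ∎

## 5. Two remarks

**Where the hypotheses enter.** Characteristic zero is used only for Maschke's theorem, and $K$ need not be algebraically closed. Non-singularity is used only for the inequality $t_m\neq\alpha$ in Lemma 2. We never divide by $t_m$ as such, so the permitted cases with $t_m=0$ need no separate treatment.

**Lemma 2 is weaker than perfectness of the trace pairing.** For given $z$ and $x$, its proof uses only the parameters of the simple subobjects of $x$. For example, let $m\not\cong m'$ be simple, with $t_m$ non-singular and $t_{m'}=1$. Take $z=m'$ and $x=m\oplus m$. Then Lemma 2 holds for $\operatorname{Hom}([z],[x])$. But the trace pairing $(r,s)\mapsto\langle r\cap s\rangle$ on this space is degenerate, because the relations $m'\oplus0$ and $0\oplus 0$ both pair to $1$ with every relation.
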